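# Polynomial Secret Key Rates for Post-Selection based Continuous Variable Quantum Key Distribution up to the Entanglement-Breaking Level of Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian channel of transmission $\eta$ and excess noise $\xi$ can carry a secret key only if $\Delta=1-\xi/2\eta$ is positive. We show that coherent states, heterodyne detection and two-way classical processing achieve an asymptotic key rate of at least $c\,\eta\Delta^{C}$ against collective attacks, where $c$ and $C$ are absolute constants. At high loss no protocol can exceed a rate of order $\eta\Delta^2$. Our scheme therefore has the optimal scaling with loss at every tolerable noise level, and its rate per unit transmission is polynomially related to the secret key capacity. The proof shows that a recurrence step of entanglement distillation can be carried out on the measured data, at a cost that stays bounded as $\Delta\to0$.

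---

Continuous variable quantum key distribution (CV-QKD) needs only modulated laser light and coherent detection [1,2]. Loss alone does not prevent it, as post-selection shows [3]. Excess noise is more serious. On a channel of transmission $\eta$, an excess noise of $\xi\ge2\eta$ vacuum units can be reproduced by an intercept and resend attack, and no key is possible [4]. Below this limit one would like to know how much key the standard hardware can deliver.

Symul *et al.* [5] showed that post-selection gives a key up to the noise $\xi_0$ that solves $\eta(1+\xi_0)^2=\xi_0(\xi_0+2)(\xi_0+1-\eta)$. At high loss $\xi_0\simeq\eta/2$, a quarter of the limit. A related analysis is given in [6], and Gaussian post-selection was later recognised as a virtual noiseless amplifier [7]. Navascués *et al.* [8] obtained a key from every Gaussian state with non-positive partial transpose under individual attacks, but their protocol fails for weakly entangled states under collective attacks. Mele, Lami and Giovannetti [9] proved that the secret key capacity is positive for all $\xi<2\eta$ (see also [10]). Their protocols distill entanglement, and so need quantum memories and joint non-Gaussian operations. For the BB84 and six-state protocols with announced bases, classical processing is now known to stop strictly short of the entanglement limit [11].

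In this paper, we show that for coherent states and heterodyne detection the restriction to classical processing costs at most a polynomial. Let $\Delta=1-\xi/2\eta$. *There are absolute constants $c,C>0$ such that, for all $0<\eta\le1$ and $0\le\xi<2\eta$, the asymptotic key rate per pulse against collective attacks satisfies*

$$K\ \ge\ c\,\eta\,\Delta^{C}. \tag{1}$$

For $\eta\le1/2$ the capacity is at most $3\eta\Delta^2$. To our knowledge, this hardware was not known to reach the limit $\xi=2\eta$ at any rate. Equation (1) adds that the rate is linear in $\eta$ throughout, and vanishes only as a power of the distance to the limit. The scheme follows the pattern of recurrence distillation [12], with every quantum operation replaced by an operation on the data.

The quantum part of the protocol is the no-switching scheme [2]. Alice sends coherent states $|\alpha\rangle$ with $\alpha\sim\mathcal{CN}(0,1)$, where $\mathcal{CN}(0,V)$ is the circular complex Gaussian law with $\mathbb E|\alpha|^2=V$. Bob measures by heterodyne detection and obtains $v\in\mathbb C$. In contrast to [5], the moduli of the individual data are not announced. Equivalently, Alice heterodynes one mode of a two-mode squeezed vacuum, obtains $u$, and sets $\alpha=\bar u/\sqrt2$.

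Let $\sigma(x,y,z)$ be the centred two-mode Gaussian state whose only non-zero normally ordered second moments are $\langle a^\dagger a\rangle=x$, $\langle b^\dagger b\rangle=y$ and $\langle ab\rangle=z>0$. Its *gap*

$$\delta=1-xy/z^2 \tag{2}$$

measures the violation of the Hillery–Zubairy inequality [13]. The channel produces

$$x=1,\qquad y=\eta+\xi/2,\qquad z^2=2\eta,\qquad \delta=\Delta/2. \tag{3}$$

Heterodyne statistics determine the state. In any collective attack that reproduces them, Eve therefore holds at most a purification $E$ of $\sigma$. We call the triple $(u,v,E)$ *the source $\sigma$*.

A protocol acts on $k$ independent copies of the source, using private randomness and finitely many public messages, which may be real numbers. It ends with a transcript $T$ and with finite-valued variables $A$ for Alice and $B$ for Bob. Error correction and privacy amplification then achieve the rate [14]

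$$\tfrac1k\,[\,H(A|ET)-H(A|BT)\,]. \tag{4}$$

We write $K(\sigma)$ for the supremum of (4) over all protocols.

Our basic tool is a comparison between sources, which adapts the superadditivity argument of Wolf, Giedke and Cirac [15]. Consider a sequence of classical procedures, of which the $\nu$th turns $N_\nu$ copies of a source $\sigma_\nu$ into $n_\nu$ pairs $(U_i,V_i)$. Let $E_i$ consist of Eve's system, the transcript and all the other pairs. *Suppose that $(U_i,V_i,E_i)$ equals the source $\sigma'$ followed by a channel on Eve's side, up to a trace distance that tends to zero uniformly in $i$. Then*

$$\liminf_{\nu\to\infty}\ \frac{N_\nu}{n_\nu}\,K(\sigma_\nu)\ \ge\ K(\sigma'). \tag{5}$$

To prove this, fix a protocol on $k$ copies of $\sigma'$. Run the procedure $k$ times. For each $i$, apply the protocol to the $k$ pairs with index $i$, obtaining $A_i,B_i,T_i$. For $j\neq i$ the variables $A_j,T_j$ can be generated from the $k$ copies of $E_i$. Writing $A,B,T$ for the complete lists and transcript, the chain rule and data processing give

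$$H(A|ET)\ge\sum_iH(A_i|E_i^{k}T_i),\qquad H(A|BT)\le\sum_iH(A_i|B_iT_i).$$

Conditional entropy is continuous in trace distance, with a modulus that depends only on the alphabet of $A_i$ [16]. Each index thus contributes at least $k$ times the rate of the fixed protocol, up to $o(1)$. This proves (5).

The hypothesis holds, in particular, if the pairs are heterodyne outcomes of modes whose two-mode marginals converge uniformly to $\sigma'$. Indeed, Eve and the other modes form an extension of each marginal, and Uhlmann's theorem applies. The case $N_\nu=n_\nu=1$ shows that $K$ is lower semicontinuous. Also, $K$ cannot increase when a mode is attenuated or receives classical Gaussian noise, since both operations can be performed on the heterodyne outcome.

We now describe the two operations from which the scheme is built. The first raises the photon number on one side. *For $y'=\tau y$ with $\tau\ge1$,*

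$$K\big(\sigma(x,y,z)\big)\ \ge\ \tau^{-1}K\big(\sigma(x',y',z')\big), \tag{6}$$

*where*

$$x'=x+\frac{(\tau-1)z^2}{1+y},\qquad z'^2=\tau z^2\,\frac{1+y'}{1+y},\qquad \delta'=\delta\,\frac{1+y}{1+y'}. \tag{7}$$

*The same holds with the parties exchanged.*

The target is the noiselessly amplified state $\sigma'\propto G^{b^\dagger b/2}\sigma\, G^{b^\dagger b/2}$ with $G=\tau(1+y)/(1+y')$. For coherent states we have $\langle V|G^{b^\dagger b/2}\propto\langle\sqrt G\,V|$. The source $\sigma'$ is therefore obtained from the source $\sigma$ by changing the law of $v$ from $\mathcal{CN}(0,1+y)$ to $\mathcal{CN}(0,\tau(1+y))$ and setting $V=v/\sqrt G$. The state of $(u,E)$ given $v$ is unchanged. Since $u$ equals $z\bar v/(1+y)$ plus independent noise, Eq. (7) follows.

In [7] this change of law is made by rejecting data. We make it by a public rotation, a device familiar from multidimensional reconciliation [17]. Fix $\theta>0$ and let Bob collect $N=\lceil(\tau+\theta)n\rceil$ outcomes in a vector $\mathbf v$. He draws independent $w_1,\dots,w_n\sim\mathcal{CN}(0,\tau(1+y))$ and sets

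$$w_{n+1}=\Big(|\mathbf v|^2-\sum_{j\le n}|w_j|^2\Big)^{1/2},\qquad w_j=0\quad(j>n+1).$$

The root is real with probability $1-o(1)$, and otherwise he takes $\mathbf w=(|\mathbf v|,0,\dots,0)$. He announces a uniformly random unitary $\Omega$ with $\Omega\mathbf v=\mathbf w$, and Alice applies $\bar\Omega$ to her outcomes. The output pairs are $U_i=(\bar\Omega\mathbf u)_i$ and $V_i=w_i/\sqrt G$ for $i\le n$.

Since $\mathbf v$ is isotropic, $\Omega$ is Haar distributed and independent of $\mathbf w$. The state $\sigma^{\otimes N}$ is invariant under the passive transformation $(\bar\Omega,\Omega)$. Given $\Omega$ and $\mathbf w$, Alice's rotated data and Eve's system are therefore in the product of the conditional states for the outcomes $w_j$, up to an isometry on Eve's side.

It follows that $E_i$ can be generated from Eve's part of the $i$th factor, the rotation, and the $w_j$ with $j\ne i$. Of the latter, only $w_{n+1}$ depends on $w_i$. The variable $|\mathbf v|^2$ has a gamma distribution of shape $N$, and shifting it by $|w_i|^2$ changes its law by $O(N^{-1/2})$ in total variation, on average over $w_i$. This dependence thus vanishes as $n\to\infty$. We apply (5) and let $\theta\to0$ to obtain (6).

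The second operation increases the gap. *There is an absolute constant $\lambda\in(0,1)$ such that, for all $x,y\le1/2$,*

$$K\big(\sigma(x,y,z)\big)\ \ge\ \tfrac12\,K\big(\sigma(\lambda^2x^2,\lambda^2y^2,\lambda^2z^2)\big). \tag{8}$$

The new gap is $1-(1-\delta)^2=\delta(2-\delta)$. In effect, each party multiplies the amplitudes of two modes. Multiplying two heterodyne outcomes would also multiply their vacuum noises, and the result would not be a heterodyne outcome of any mode. We remove this defect by forming many bilinear combinations at once and deconvolving the noise.

Take $d=2n$ copies of the source, and a tensor $\Gamma_{ijk}=\pm1/n$ with $1\le i,j,k\le n$ such that

$$\Big|\sum_{ijk}\Gamma_{ijk}\,e_ie'_je''_k\Big|\le\frac{\beta}{\sqrt n} \tag{9}$$

for all complex unit vectors $e,e',e''$. Random signs achieve this with an absolute constant $\beta\geq1$, by Hoeffding's inequality and a union bound over $1/6$-nets of the three spheres. For $\zeta\in\mathbb C^d$ put $P_i(\zeta)=\sum_{jk}\Gamma_{ijk}\zeta_j\zeta_{n+k}$, so that $|P(\zeta)|\le\beta|\zeta|^2/\sqrt d$. Define commuting operators $p_i=\lambda P_i(a)$ on Alice's modes, and $q_i=\lambda P_i(b)$ on Bob's.

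For $U\in\mathbb C^n$ let $\gamma(U)=\pi^{-n}e^{-|U|^2}$, and expand

$$e^{\lambda f_1+\lambda^2f_2}=\sum_{j\ge0}\lambda^j\phi_j,\qquad f_1=\bar U\!\cdot\! P(\zeta)+U\!\cdot\! P(\bar\zeta),\qquad f_2=-P(\zeta)\!\cdot\! P(\bar\zeta).$$

Each $\phi_j$ is a homogeneous polynomial of degree $2j$ in $(\zeta,\bar\zeta)$. We have $\int\gamma\,\phi_j\,dU=0$ for $j\ge1$, because $\gamma\,e^{\lambda f_1+\lambda^2f_2}$ is a normalised Gaussian in $U$.

Let $\tilde\phi_j(U,u)$ be the expectation of $\phi_j$ under the substitution

$$\zeta\to u+ig,\qquad\bar\zeta\to\bar u+i\bar g,\qquad g\sim\mathcal{CN}(0,1)^{d}. \tag{10}$$

This applies $e^{-\partial\cdot\bar\partial}$, so $\tilde\phi_j$ is real and is the antinormal symbol of $:\!\phi_j(a,a^\dagger)\!:$. Set

$$F(U|u)=\sum_{j=0}^{d}\lambda^j\tilde\phi_j(U,u).$$

Then $\int\gamma F\,dU=1$ for every $u$. Let $\mathcal H$ be the subspace with at most $d$ photons in the $d$ modes. Matrix elements of $:\!\phi_j\!:$ on $\mathcal H$ vanish for $j>d$. Hence, as forms on $\mathcal H$,

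$$\int F(U|u)\,|u\rangle\langle u|\,\frac{du}{\pi^d}=e^{U\cdot p^\dagger}Me^{\bar U\cdot p},\qquad M=\,:\!e^{-p^\dagger\cdot p}\!:. \tag{11}$$

The kernel $\gamma F$ is normalised but signed, as in some reductions between statistical models [18]. The essential point is that it is almost positive for a value of $\lambda$ that does not depend on $d$. We use two estimates, which are proved below. First, for $\lambda\le1/(3\beta)$ and an absolute constant $C_1\ge1$,

$$|F(U|u)|\le C_1^d\,e^{(|u|^2+|U|^2)/8}. \tag{12}$$

Second, for every $R$ there is $\lambda_R>0$ such that, for all $\lambda\le\lambda_R$ and all $d$,

$$F(U|u)\ge e^{-d}\qquad\text{whenever}\quad|u|^2+|U|^2\le R^2d. \tag{13}$$

Fix $R$ so that $8C_1e^{-3R^2/8}\le e^{-2}$, and then fix $\lambda=\min\{\lambda_R,1/(3\beta)\}$.

Let $Q(u)$ be the heterodyne distribution of any state on $\mathcal H$. Under $Q$, the variable $|u|^2$ is a mixture of gamma variables of shape at most $2d$, so $\mathbb E\,e^{|u|^2/2}\le4^d$. Also $\int\gamma\, e^{|U|^2/2}dU\le2^d$. By (12),

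$$\int_{|u|^2+|U|^2>R^2d}\gamma\,|F|\,Q\,du\,dU\le e^{-2d},\qquad\int_{|u|^2>R^2d}|F(0|u)|\,Q\,du\le e^{-2d}. \tag{14}$$

Moreover $|u|^2\le R^2d$ with probability at least $1/2$. Equations (11), (13) and (14) at $U=0$ give $M\ge e^{-d}/2-e^{-2d}>0$ on $\mathcal H$.

We can therefore define a map from $\mathcal H$ into $n$ new modes and an ancilla,

$$W=\sum_{\mathbf k\in\mathbb N^n}|\mathbf k\rangle\otimes\sqrt M\,\frac{p^{\mathbf k}}{\sqrt{\mathbf k!}}.$$

It is an isometry, since $W^\dagger W=\,:\!e^{p^\dagger\cdot p}e^{-p^\dagger\cdot p}\!:\,=1$. The annihilation operators $c_i$ of the new modes satisfy $c_iW=Wp_i$. Heterodyne detection of the new modes has the effects $\gamma(U)\,e^{U\cdot p^\dagger}Me^{\bar U\cdot p}$, which is $\gamma(U)$ times (11).

Alice does not perform $W$. Given her data $u$, she draws $U$ with density proportional to $\gamma(U)\max\{F(U|u),0\}$. This density differs from $\gamma F$ in $L^1$ by twice the negative mass of $\gamma F$. By (13) and (14), the average of this difference under $Q$ is at most $2e^{-2d}$. Thus, on any state of $\mathcal H$ and a reference system, her classical procedure is within $2e^{-2d}$ in trace norm of applying $W$ and heterodyning. Bob does the same with his data. For $x,y\le1/2$, the purified state $\sigma^{\otimes d}$ is exponentially close to its normalised projection onto $\mathcal H\otimes\mathcal H$. Up to an error $o(1)$, the pairs $(U_i,V_i)$ are therefore heterodyne outcomes of the modes produced by $W\otimes W$.

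The normally ordered moments of the $i$th pair of new modes are those of $(p_i,q_i)$. The projection changes each of them by $o(1)$, because the operators involved are bounded by polynomials in the total photon number. The real matrix $(\Gamma_{ijk})_{jk}$ has singular values $s_j$ with $\sum_js_j^2=1$ and, by (9), $s_j\le\beta/\sqrt n$. Applying the same real rotation to Alice's and Bob's modes preserves $\sigma^{\otimes n}$, so we may take

$$p_i=\lambda\sum_js_j\,a_ja_{n+j},\qquad q_i=\lambda\sum_js_j\,b_jb_{n+j}.$$

These are sums of independent centred terms. Their only non-zero normally ordered second moments are $\langle p_i^\dagger p_i\rangle=\lambda^2x^2$, $\langle q_i^\dagger q_i\rangle=\lambda^2y^2$ and $\langle p_iq_i\rangle=\lambda^2z^2$. Their normally ordered cumulants of order $m\ge3$ are $O(\sum_js_j^m)=o(1)$.

All moments thus converge to those of $\sigma(\lambda^2x^2,\lambda^2y^2,\lambda^2z^2)$, uniformly in $i$. For a Gaussian limit this implies convergence of the characteristic functions, and hence convergence in trace norm [19]. Equation (5), with $2n$ inputs and $n$ outputs, now gives (8).

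It remains to prove the two estimates. Write $g=(X'+iX'')/\sqrt2$, where $X=(X',X'')$ is a standard Gaussian vector in $\mathbb R^{2d}$. Through (10), regard $f_1$ and $f_2$ as polynomials in $X$. Put

$$t=(\sqrt d+|u|+|U|+|X|)^2/d\ \ge1.$$

For all complex $X$, the bound on $P$ gives

$$|f_1|\le2\beta d\,t^{3/2},\qquad|f_2|\le\beta^2d\,t^2. \tag{15}$$

We have $\tilde\phi_j=\sum_{l+2m=j}\mathbb E[f_1^lf_2^m]/(l!\,m!)$, and $3l/2+2m\le3d/2$ when $j\le d$. Therefore

$$|F|\le e^{(2\beta\lambda+\beta^2\lambda^2)d}\,\mathbb E\,t^{3d/2}\le e^d\,\mathbb E\,t^{3d/2}.$$

Now $t^{3/2}\le\mathrm{const}\cdot e^{t/32}$, $\;dt\le4(d+|u|^2+|U|^2+|X|^2)$ and $\mathbb E\,e^{|X|^2/8}=(4/3)^d$. Together these give (12).

For (13) we bound the logarithm of the series. We use the Brydges–Kennedy tree formula [20] for the joint cumulant of polynomials $h_1,\dots,h_k$ of a standard Gaussian vector:

$$\kappa(h_1,\dots,h_k)=\sum_{\mathcal T}\int_{[0,1]^{k-1}}\!d\mathbf s\ \mathbb E_{\mathcal T,\mathbf s}\Big[\prod_{\{i,j\}\in\mathcal T}(\nabla_i\!\cdot\!\nabla_j)\prod_{i=1}^kh_i(X_i)\Big]. \tag{16}$$

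The sum runs over the $k^{k-2}\le e^kk!$ trees on $\{1,\dots,k\}$, and $\mathbf s$ assigns a number to each edge. Under $\mathbb E_{\mathcal T,\mathbf s}$ the $X_i$ are jointly Gaussian, and each is standard. The covariance of $X_i$ and $X_j$ is the identity times the smallest entry of $\mathbf s$ on the path from $i$ to $j$.

Let each $h_i$ be $f_1$ or $f_2$, and let $|u|^2+|U|^2\le R^2d$. A complex shift of $X$ of length at most $\sqrt d$ increases $t$ by at most a factor 4. By (15) and Cauchy's estimate, the norm of the $m$th derivative of $h_i$, as a multilinear form, satisfies

$$\|\nabla^mh_i(X)\|\le\mathrm{const}\cdot d^{\,1-m/2}\,t(X)^2\qquad(0\le m\le4),$$

and higher derivatives vanish.

A contraction of tensors along a tree is at most the product of their norms, as one sees by removing leaves one at a time. The degrees $m_i$ of a tree satisfy $\sum_i(1-m_i/2)=1$, so exactly one factor of $d$ survives. For $k\le d$ we have $\mathbb E|g|^{4k}\le(3d)^{2k}$. Hölder's inequality then gives $\mathbb E\prod_it(X_i)^2\le\mathbb E\,t^{2k}\le\mathrm{const}^k$, with a constant that depends only on $R$. Hence

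$$|\kappa(h_1,\dots,h_k)|\le d\,k!\,C_2^k\qquad(k\le d),$$

where $C_2\geq1$ depends only on $R$.

Write the formal series $\log\sum_jw^j\tilde\phi_j$ as $\sum_{j\ge1}\psi_jw^j$. The coefficient $\psi_j$ is real. It is a sum over $k\le j$ of at most $2^k$ cumulants of order $k$, each divided by $k!$. Thus $|\psi_j|\le d\,C_3^j$ for $j\le d$, with $C_3=4C_2$.

Let $\Psi(w)=\sum_{j\le d}\psi_jw^j$. Then $F$ is the Taylor polynomial of degree $d$ of $e^{\Psi}$, evaluated at $\lambda$. On the circle $|w|=1/(2C_3)$ we have $|\Psi|\le d$. For $\lambda\le\lambda_R=e^{-3}/(2C_3)$, Cauchy's estimate gives

$$|F-e^{\Psi(\lambda)}|\le e^d\sum_{j>d}e^{-3j}\le e^{-2d}.$$

Since $\Psi(\lambda)$ is real and at least $-d/2$, we conclude that $F\ge e^{-d/2}-e^{-2d}\ge e^{-d}$ for $d\ge2$. This proves (13) and completes the proof of (8).

We now alternate the two operations. Fix $s=1/20$, and for $0<\delta\le1/2$ let

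$$\mathcal K(\delta)=K\big(\sigma(s,s,s/\sqrt{1-\delta})\big)$$

be the rate of a standard source of gap $\delta$. Attenuation preserves the gap, and added noise lowers it. Any source with $x,y\ge s$ and gap at least $\delta$ can thus be degraded to this one. In particular $\mathcal K$ is non-decreasing.

If $x$ or $y$ is below $s$, we first raise it to $s$ by (6). By (7), this does not lower the other photon number, and it divides the gap by at most $1+s$. Every source of gap $\delta$ therefore satisfies

$$K\big(\sigma(x,y,z)\big)\ge\min\{1,x/s\}\,\min\{1,y/s\}\;\mathcal K(\delta') \tag{17}$$

for $\delta'\le\min\{\delta/(1+s)^2,\,1/2\}$.

Apply (8) to a standard source with $\delta\le1/4$, and then apply (17). Since $(2-\delta)/(1+s)^2\ge3/2$, we obtain

$$\mathcal K(\delta)\ \ge\ \tfrac12\lambda^4s^2\;\mathcal K(3\delta/2). \tag{18}$$

Each round multiplies the gap by $3/2$ at a fixed cost. At most $\log_{3/2}(1/\delta)$ rounds bring the gap to $1/4$ or more, so

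$$\mathcal K(\delta)\ge\mathcal K(1/4)\,\delta^{C},\qquad C=\log_{3/2}\frac{2}{\lambda^4s^2}. \tag{19}$$

We must still check that $\mathcal K(1/4)>0$. Apply (8) $j$ times to the standard source of gap $1/4$. The result has $1-\delta=r=(3/4)^{2^j}$ and $x=y\le s^{2^j}\le r$.

Raise Bob's photon number to $\sqrt r$. By (7), as $j\to\infty$, Alice's photon number tends to zero and the new gap is $1-\sqrt r\,(1+o(1))$. Next raise Alice's photon number to 1. Again by (7), Bob's photon number tends to 1 and the gap tends to $1/2$.

The sources so obtained converge to $\sigma(1,1,\sqrt2)$, which is a pure two-mode squeezed state. For this state Eve is decoupled, and the signs of $\mathrm{Re}\,u$ and $\mathrm{Re}\,v$ are correlated, so its rate is positive. By lower semicontinuity the rate is positive for some finite $j$. Only finitely many operations of finite cost were used to reach that source, and hence $\mathcal K(1/4)>0$.

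For the channel (3) we have $x=1$, $y\ge\eta$ and $\delta=\Delta/2$. Equations (17) and (19) give

$$K\ \ge\ \eta\,\mathcal K(\Delta/3)\ \ge\ 3^{-C}\mathcal K(1/4)\;\eta\,\Delta^C,$$

which is (1). The loss is paid for only once, in Bob's first amplification.

The result does not require the attack to be Gaussian. For any state of finite energy, a public random phase rotation $(u,v)\to(e^{i\varphi}u,e^{-i\varphi}v)$ removes all first and second moments other than $x$, $y$ and $\langle ab\rangle$, and a fixed rotation makes $z=\langle ab\rangle$ real and non-negative. Alice and Bob then mix $2^j$ pulses with the same Hadamard matrix. By the quantum central limit theorem, every output marginal converges to $\sigma(x,y,z)$ [15,19]. By (5), the bound (1) then holds with $\eta$ and $\xi$ read from the second moments through (3).

Finally we compare (1) with the secret key capacity $K_2$, which allows arbitrary quantum operations. For $\eta<1$ let $n_0=\eta/(1-\eta)$ and $\bar n=\xi/[2(1-\eta)]=(1-\Delta)n_0$. The bound of Pirandola, Laurenza, Ottaviani and Banchi [21] for the thermal-loss channel can be written as

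$$K_2\ln2\ \le\ \bar n\ln\frac{\bar n}{n_0}-(1+\bar n)\ln\frac{1+\bar n}{1+n_0}.$$

Using $1-1/w\le\ln w\le w-1$, the right-hand side is at most $(\bar n-n_0)^2/n_0=n_0\Delta^2$. For $\eta\le1/2$ we therefore have

$$c\,\eta\,\Delta^C\ \le\ K\ \le\ K_2\ \le\ 3\,\eta\,\Delta^2. \tag{20}$$

At fixed input-referred noise $\xi/\eta<2$, classical processing thus retains a fraction of the capacity that does not depend on the distance. In this range of $\eta$ it also satisfies $K/\eta\ge c\,(K_2/3\eta)^{C/2}$, however close the channel is to breaking entanglement.

In conclusion, we have extended the noise threshold of [5] to the entanglement-breaking limit, a factor of four at high loss, with a key rate that is linear in the transmission and polynomial in the distance to that limit. The only change to the hardware is the use of heterodyne in place of homodyne detection. The result is asymptotic and concerns collective attacks. We have not bounded the block lengths, and our constants are far from practical, with $C$ much larger than 2. The optimal exponent, and the corresponding question for homodyne detection with announced quadratures, remain open.

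---

[1] F. Grosshans and P. Grangier, Phys. Rev. Lett. **88**, 057902 (2002).

[2] C. Weedbrook *et al.*, Phys. Rev. Lett. **93**, 170504 (2004).

[3] Ch. Silberhorn, T. C. Ralph, N. Lütkenhaus and G. Leuchs, Phys. Rev. Lett. **89**, 167901 (2002).

[4] R. Namiki and T. Hirano, Phys. Rev. Lett. **92**, 117901 (2004).

[5] T. Symul, D. J. Alton, S. M. Assad, A. M. Lance, C. Weedbrook, T. C. Ralph and P. K. Lam, arXiv:0705.2627 (2007).

[6] M. Heid and N. Lütkenhaus, Phys. Rev. A **76**, 022313 (2007).

[7] J. Fiurášek and N. J. Cerf, Phys. Rev. A **86**, 060302(R) (2012); N. Walk, T. C. Ralph, T. Symul and P. K. Lam, Phys. Rev. A **87**, 020303(R) (2013).

[8] M. Navascués, J. Bae, J. I. Cirac, M. Lewenstein, A. Sanpera and A. Acín, Phys. Rev. Lett. **94**, 010502 (2005).

[9] F. A. Mele, L. Lami and V. Giovannetti, Nat. Photonics **19**, 329 (2025).

[10] M. Barber and S. Pirandola, arXiv:2609.27792 (2026).

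[11] S. Sun, D. Bhatti and D. Elkouss, arXiv:2611.37185; A. Mishra and A. Senthilkumar, arXiv:2612.06566; Z. Shi, X. Ling, Q. Gu, Z. Du and X. Ma, arXiv:2612.15380 (2026).

[12] C. H. Bennett *et al.*, Phys. Rev. Lett. **76**, 722 (1996).

[13] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).

[14] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005). For infinite-dimensional side information see F. Furrer, J. Åberg and R. Renner, Commun. Math. Phys. **306**, 165 (2011), and M. Berta, F. Furrer and V. B. Scholz, J. Math. Phys. **57**, 015213 (2016).

[15] M. M. Wolf, G. Giedke and J. I. Cirac, Phys. Rev. Lett. **96**, 080502 (2006).

[16] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[17] A. Leverrier, R. Alléaume, J. Boutros, G. Zémor and P. Grangier, Phys. Rev. A **77**, 042325 (2008).

[18] M. Lou, G. Bresler and A. Pananjady, arXiv:2402.07717 (2024).

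[19] C. D. Cushen and R. L. Hudson, J. Appl. Probab. **8**, 454 (1971).

[20] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, arXiv:hep-th/9409094.

[21] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. **8**, 15043 (2017).
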